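\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}
  \newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
  \newtheorem{example}[theorem]{Example}

\def\A{\mathcal{A}}
\def\dist{\mathrm{dist}}

\title[Bruhat intervals and inversion arrangements]
      {Bruhat intervals, inversion arrangements, and deletion of the
       largest letter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oh, Postnikov, and Yoo proved that the rank generating function of the
Bruhat interval below a permutation equals the distance enumerator of its
inversion arrangement exactly when the permutation avoids $3412$ and $4231$.
We prove both directions by one short induction, which deletes the largest
letter.  The only result we quote in the proof is the standard counting
criterion for the Bruhat order.  An inversion count takes the place of the
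Carrell--Peterson theorem.
\end{abstract}

\maketitle

\section{Introduction}

Two polynomials are attached to a permutation $w\in S_n$.  The first,
$P_w(q)$, counts the permutations below $w$ in the Bruhat order by length;
it is the Poincar\'e polynomial of the Schubert variety $X_w$.  The second,
$R_w(q)$, counts the regions cut out by the hyperplanes $x_i=x_j$, one for
each inversion $(i,j)$ of $w$, by their distance from a base region.

Call $w$ {\it smooth\/} if it has no subword of four letters in the same
relative order as $3412$ or $4231$.  Lakshmibai and Sandhya \cite{LS} showed
that this holds if and only if $X_w$ is a smooth variety.  Their theorem
translates the following result into geometric language, and we make no
other use of it.

\begin{theorem}
\label{th:main}
{\rm (Oh--Postnikov--Yoo \cite{OPY})}
Let $w\in S_n$.  Then $P_w(q)=R_w(q)$ if and only if $w$ is smooth.
\end{theorem}

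The proof in \cite{OPY} rests on three outside results.  For smooth $w$, it
matches a recurrence for $R_w(q)$ with Gasharov's recurrence \cite{G} for
$P_w(q)$.  For all other $w$, it needs to know that $P_w(q)$ is not
palindromic, and it gets this by combining \cite{LS} with the
Carrell--Peterson theorem \cite{C}, which comes from Kazhdan--Lusztig
theory.  The extension to Weyl groups \cite{OY,MOY} also relies on \cite{C}.
Finer results on the failure of palindromicity, due to Bj\"orner and Ekedahl
\cite{BE} and to Gaetz and Gao \cite{GG}, rest on intersection cohomology.

Our proof needs none of these results.  We write down Gasharov's recurrence
for an arbitrary permutation, with an error term that counts certain
{\it extra\/} elements of the Bruhat interval.  After replacing $w$ by
$w^{-1}$ if necessary, we show that the extra elements, if there are any,
come closer to the top of the interval than to the bottom.  So each error
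term disturbs the symmetry of $P_w(q)$ in the same direction, and the errors
cannot cancel.

Deleting the largest letter of $w$ or of $w^{-1}$ is the reduction used in
\cite{G} and \cite{OPY}, and Lemmas~\ref{lem:sym}--\ref{lem:product} are
known in substance; we include their proofs.  The new ingredient is the
estimate for extra elements in Lemma~\ref{lem:cuts}, which we have not found
in the literature.

\section{Bruhat order and inversion arrangements}

We write $w\in S_n$ as the word $w(1)\cdots w(n)$.  An {\it inversion\/} is a
pair of positions $i<j$ with $w(i)>w(j)$, and the {\it length\/} $\ell(w)$ is
the number of inversions.  In the {\it Bruhat order}, $u\le w$ means that $u$
can be reached from $w$ by repeatedly exchanging two letters that form an
inversion.  Put
$$
u[k,v]:=\#\{i\le k\mid u(i)\ge v\}.
$$
The standard criterion \cite[Theorem~2.1.5]{BB} states that
\begin{equation}
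\label{eq:criterion}
u\le w \quad\Longleftrightarrow\quad
u[k,v]\le w[k,v]\ \text{ for all } k,v\in\{1,\dots,n\}.
\end{equation}
Define
$$
P_w(q):=\sum_{u\le w}q^{\ell(u)},\qquad
D_w(q):=\sum_{u\le w}\bigl(q^{\ell(w)-\ell(u)}-q^{\ell(u)}\bigr).
$$
Thus $D_w(q)=q^{\ell(w)}P_w(q^{-1})-P_w(q)$.  This is the {\it asymmetry
polynomial\/} of \cite{BLZZ}.

The {\it inversion arrangement\/} $\A_w$ in $\mathbb{R}^n$ consists of the
hyperplanes $x_i=x_j$ for the inversions $(i,j)$ of $w$.  For a region $r$ of
$\A_w$, let $\dist(r)$ be the number of these hyperplanes that separate $r$
from the point $(1,2,\dots,n)$.  In other words, $\dist(r)$ counts the
inversions $(i,j)$ such that $x_i>x_j$ on $r$.  Define
$$
R_w(q):=\sum_r q^{\dist(r)}.
$$

\begin{lemma}
\label{lem:sym}
{\rm (1)} If $P_w(q)=R_w(q)$, then $D_w(q)=0$.

{\rm (2)} Replacing $w$ by $w^{-1}$ does not change $P_w(q)$, $D_w(q)$,
$R_w(q)$, or whether $w$ is smooth.
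\end{lemma}

\begin{proof}
(1) We have $\dist(-r)=\ell(w)-\dist(r)$, so
$R_w(q)=q^{\ell(w)}R_w(q^{-1})$.

(2) Taking inverses preserves the length and the Bruhat order, and it fixes
the patterns $3412$ and $4231$.  The inversions $(i,j)$ of $w$ correspond to
the inversions $(w(j),w(i))$ of $w^{-1}$.  Hence the change of coordinates
$\tilde x_{w(i)}=-x_i$ carries $\A_w$ to $\A_{w^{-1}}$ and preserves $\dist$.
\end{proof}

\section{Deleting the largest letter}

Let $n\ge2$.  For $u\in S_n$, let $u'\in S_{n-1}$ be the word obtained by
erasing the letter $n$.  If $u(j)=n$, then $\ell(u)=\ell(u')+n-j$, and for
$v\le n$ we have
\begin{equation}
\label{eq:delete}
u[k,v]=
\begin{cases}
u'[k,v] & \text{if } k<j,\\
u'[k-1,v]+1 & \text{if } k\ge j.
\end{cases}
\end{equation}

In this section and the next, we fix $w\in S_n$ and set $d:=w^{-1}(n)$ and
$m:=n-d$.  The {\it tail\/} of $w$ is the word $w(d+1)\cdots w(n)$ formed by
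the $m$ letters after $n$.  An empty tail counts as decreasing.  We write
$[m+1]_q:=1+q+\cdots+q^m$.

\begin{lemma}
\label{lem:tail}
{\rm (cf.\ \cite{BEZ,G,OPY})}

{\rm (1)} If the tail is decreasing, then $R_w(q)=[m+1]_q\,R_{w'}(q)$, and
$w$ is smooth if and only if $w'$ is.

{\rm (2)} If the tail is not decreasing and $w(n)\le d$, then $w$ is not
smooth.
\end{lemma}

\begin{proof}
(1) The hyperplanes of $\A_w$ that do not involve $x_d$ form a copy of
$\A_{w'}$.  On each region of this copy the coordinates $x_{d+1},\dots,x_n$
have a fixed relative order, since any two positions of the tail form an
inversion.  The remaining hyperplanes $x_d=x_i$, $i>d$, therefore divide the
region into $m+1$ parts, according to how many of these coordinates are less
than $x_d$.  These parts add $0,1,\dots,m$ to the distance.

In both forbidden patterns, the letters after the $4$ are not decreasing.
So no occurrence of either pattern in $w$ uses the letter $n$.

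(2) Let $e=w(n)$.  If $e$ is the least letter of the tail, take letters $a<b$
of the tail with $a$ to the left of $b$.  Then $n\,a\,b\,e$ is a $4231$
pattern.  Otherwise the tail contains a letter $a<e$.  Of the $d-1\ge e-1$
letters before $n$, at most $e-2$ are less than $e$.  So one of them, say
$z$, is greater than $e$, and $z\,n\,a\,e$ is a $3412$ pattern.
\end{proof}

The set of {\it extra elements\/} is
$$
E:=\{u\le w\mid u'\not\le w'\}.
$$
The next lemma is a case of the product construction for parabolic
decompositions, see \cite{BP}.  For $E=\varnothing$ it gives Gasharov's
recurrence.

\begin{lemma}
\label{lem:product}
If $u\le w$, then $u^{-1}(n)\ge d$.  Moreover,
\begin{align}
P_w(q)&=[m+1]_q\,P_{w'}(q)+\sum_{u\in E}q^{\ell(u)},
\label{eq:P}\\
D_w(q)&=[m+1]_q\,D_{w'}(q)
 +\sum_{u\in E}\bigl(q^{\ell(w)-\ell(u)}-q^{\ell(u)}\bigr).
\label{eq:D}
\end{align}
\end{lemma}

\begin{proof}
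The first claim follows from \eqref{eq:criterion} with $v=n$.  Now take any
$\sigma\le w'$ and insert the letter $n$ so that it occupies a position
$j\ge d$.  For $j=d$ the result is $\le w$, by \eqref{eq:criterion} and
\eqref{eq:delete}.  Moving $n$ further to the right only lowers it in the
Bruhat order.  Thus the elements $u\le w$ outside $E$ correspond bijectively
to the pairs $(\sigma,j)$ with $\sigma\le w'$ and $d\le j\le n$, and
$\ell(u)=\ell(\sigma)+n-j$.  This proves \eqref{eq:P}.  Equation
\eqref{eq:D} follows, because $\ell(w)=\ell(w')+m$ and
$q^m[m+1]_{1/q}=[m+1]_q$.
\end{proof}

\section{Lengths of extra elements}

A {\it cut\/} of $w$ is a pair of integers $(k,v)$ such that $k\ge d$ and
$$
w(k+1)<v\le w(p)\quad\text{for some } p>k+1.
$$
Clearly $w$ has a cut if and only if its tail is not decreasing.  The
{\it weight\/} of a cut is
$$
g(k,v):=\#\{i\mid d\le i\le k,\ w(i)\ge v\}.
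$$
It is at least $1$, since $w(d)=n$.

\begin{lemma}
\label{lem:cuts}
{\rm (1)} For every cut $(k,v)$, there is $y\in E$ with
$\ell(w)-\ell(y)=g(k,v)$.

{\rm (2)} Suppose that $w(n)\le d$.  For every $u\in E$, there is a cut
$(k,v)$ with $\ell(u)>g(k,v)$.
\end{lemma}

\begin{proof}
Once $v$ is chosen, we call a letter {\it large\/} if it is $\ge v$ and
{\it small\/} otherwise.

(1) Starting from $w$, exchange $n$ with the nearest large letter to its
right, and repeat until $n$ stands beyond position $k$.  This is possible
because $w(p)$ is large, and it takes $g(k,v)$ steps.  Each step lowers the
length by exactly $1$, since the letters in between are smaller than both of
the exchanged letters.  So the result $y$ satisfies $y\le w$ and
$\ell(w)-\ell(y)=g(k,v)$.  The large letters fill the same positions in $y$
as in $w$, and $w(k+1)$ is small.  By \eqref{eq:delete},
$$
y'[k,v]=y[k,v]=w[k,v]=w[k+1,v]=w'[k,v]+1 .
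$$
Hence $y'\not\le w'$, that is, $y\in E$.

(2) Let $j=u^{-1}(n)$, so that $j\ge d$.  Choose $k,v\le n-1$ with
$u'[k,v]>w'[k,v]$.  By \eqref{eq:delete}, $k<d$ would give $u[k,v]>w[k,v]$,
and $k\ge j$ would give $u[k+1,v]>w[k+1,v]$.  Both contradict $u\le w$.
Hence $d\le k<j$, and
$$
w[k+1,v]=w'[k,v]+1\le u'[k,v]=u[k,v]\le w[k,v]\le w[k+1,v].
$$
Equality must hold throughout.  So $w(k+1)$ is small, and $u$ and $w$ have
the same number $c$ of large letters in the first $k$ positions.
Consequently they also have the same number of large letters, and the same
number $s\ge1$ of small letters, after position $k$.  In $u$ the large letter
$n$ comes after position $k$, so $w$ also has a large letter there.  Thus
$(k,v)$ is a cut; in particular $k+1<n$.  Let $g\le c$ be its weight.

In $u$, each of the $c$ large letters forms an inversion with each of the $s$
small letters, so
$$
\ell(u)\ge cs .
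$$
If $c>g$, we are done.  If $c=g$, then the $d$ letters
$w(1),\dots,w(d-1)$ and $w(k+1)$ are all small, so $d<v$.  Since
$w(n)\le d$, the letter $w(n)$ is small as well.  Therefore $s\ge2$ and
$\ell(u)\ge2g>g$.
\end{proof}

\begin{example}
For $w=3412$ we have $w'=312$ and $E=\{2314,\,3214\}$.  The only cut is
$(2,2)$, of weight $1$, and it produces $y=3214$.  The extra elements have
lengths $2$ and $3$, and \eqref{eq:D} gives $D_w(q)=q-q^3$.

The hypothesis $w(n)\le d$ cannot be dropped.  For $w=312$, the only cut has
weight $1$, and the only extra element $213$ has length $1$.
\end{example}

\section{Proof of the main theorem}

By Lemma~\ref{lem:sym}(1), Theorem~\ref{th:main} follows from the next
statement.

\begin{theorem}
\label{th:induction}
Let $w\in S_n$.  If $w$ is smooth, then $P_w(q)=R_w(q)$.  If $w$ is not
smooth, then $D_w(q)>0$ for all sufficiently small $q>0$.
\end{theorem}

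\begin{proof}
We use induction on $n$.  For $n=1$ we have $P_w(q)=R_w(q)=1$.  Let $n\ge2$.
By Lemma~\ref{lem:sym}(2), we may assume that $w(n)\le w^{-1}(n)=d$.

Suppose first that the tail is decreasing.  Then there are no cuts, so
$E=\varnothing$ by Lemma~\ref{lem:cuts}(2).  By Lemmas~\ref{lem:tail}(1)
and~\ref{lem:product}, passing from $w'$ to $w$ multiplies each of the
polynomials $P$, $R$, $D$ by $[m+1]_q$, and $w$ is smooth exactly when $w'$
is.  So the claim for $w$ follows from the claim for $w'$.

Suppose now that the tail is not decreasing.  Then $w$ is not smooth, by
Lemma~\ref{lem:tail}(2).  Let $g$ be the least weight of a cut, and consider
the sum over $E$ in \eqref{eq:D}.  By Lemma~\ref{lem:cuts}(1), one of its
positive terms is $q^g$.  By Lemma~\ref{lem:cuts}(2), all of its negative
terms have degree greater than $g$.  So this sum is positive for small $q>0$.
By induction and Lemma~\ref{lem:sym}(1), we have $D_{w'}(q)\ge0$ for small
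$q>0$, whether or not $w'$ is smooth.  Hence $D_w(q)>0$ for small $q>0$.
\end{proof}

\section{Final remarks}

For smooth $w$, only the first case of the induction occurs.  It writes
$P_w(q)=R_w(q)$ as a product of factors $[m+1]_q$, which is the factorization
found in \cite{G} and \cite{OPY}.  A separate theorem of \cite{OPY} reads
these factors off from the left-to-right maxima of $w$; we have not
reproved it here.

\medskip

The argument also shows how early the symmetry of $P_w(q)$ fails.  When
$w(n)\le d$, every cut has weight at most $n-3$.  Indeed, the weight omits
the positions $k+1$ and $p$.  It also omits position $1$ if $d>1$, and
position $n$ if $d=1$, in which case $w(n)=1$ and so $n\ne p$.  The lowest
terms of the two summands in \eqref{eq:D} never cancel.  By induction,
$D_w(q)$ has a nonzero term of degree at most $n-3$ whenever $w\in S_n$ is
not smooth.  This recovers the type~$A$ case of the bound of Gaetz and Gao
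\cite[Theorem~1.5]{GG}, in its formulation by Poincar\'e polynomials.  It
would be interesting to know whether a count of extra elements gives their
bound in type~$D$ too.

\begin{thebibliography}{BLZZ}

\bibitem[BP]{BP} S.~Billey, A.~Postnikov:
Smoothness of Schubert varieties via patterns in root subsystems,
{\it Adv.\ in Appl.\ Math.\ \bf 34} (2005), 447--466.

\bibitem[BB]{BB} A.~Bj\"orner, F.~Brenti:
{\it Combinatorics of Coxeter Groups,}
Graduate Texts in Mathematics, Vol.~231, Springer, New York, 2005.

\bibitem[BEZ]{BEZ} A.~Bj\"orner, P.~H.~Edelman, G.~M.~Ziegler:
Hyperplane arrangements with a lattice of regions,
{\it Discrete Comput.\ Geom.\ \bf 5} (1990), 263--288.

\bibitem[BE]{BE} A.~Bj\"orner, T.~Ekedahl:
On the shape of Bruhat intervals,
{\it Ann.\ of Math.} (2) {\bf 170} (2009), 799--817.

\bibitem[BLZZ]{BLZZ} G.~Burrull, Z.~A.~Li, S.~Zeng, X.~Zhang:
On the asymmetry polynomial of Schubert varieties, arXiv:2611.24751.

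\bibitem[C]{C} J.~B.~Carrell:
The Bruhat graph of a Coxeter group, a conjecture of Deodhar, and rational
smoothness of Schubert varieties,
{\it Proc.\ Sympos.\ Pure Math.\ \bf 56} (1994), 53--61.

\bibitem[GG]{GG} C.~Gaetz, Y.~Gao:
On the minimal power of $q$ in a Kazhdan--Lusztig polynomial,
arXiv:2303.13695.

\bibitem[G]{G} V.~Gasharov:
Factoring the Poincar\'e polynomials for the Bruhat order on $S_n$,
{\it J.\ Combin.\ Theory Ser.\ A \bf 83} (1998), 159--164.

\bibitem[LS]{LS} V.~Lakshmibai, B.~Sandhya:
Criterion for smoothness of Schubert varieties in $SL(n)/B$,
{\it Proc.\ Indian Acad.\ Sci.\ Math.\ Sci.\ \bf 100} (1990), 45--52.

\bibitem[MOY]{MOY} R.~Mcalmon, S.~Oh, H.~Yoo:
Palindromic intervals in Bruhat order and hyperplane arrangements,
arXiv:1904.11048.

\bibitem[OPY]{OPY} S.~Oh, A.~Postnikov, H.~Yoo:
Bruhat order, smooth Schubert varieties, and hyperplane arrangements,
{\it J.\ Combin.\ Theory Ser.\ A \bf 115} (2008), 1156--1166;
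arXiv:0709.3259.

\bibitem[OY]{OY} S.~Oh, H.~Yoo:
Bruhat order, rationally smooth Schubert varieties, and hyperplane
arrangements, {\it FPSAC 2010,} DMTCS Proc.\ AN (2010), 965--972.

\end{thebibliography}

\end{document}
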